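\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib,geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\E{\mathrm{E}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\title{Existence and Multiplicity of Equilibria\\ in Dealer Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Privately informed dealers trade bilaterally on a network and learn from the prices on their own links.
Does this market have a linear equilibrium, and is it unique?
We answer both questions for the model of Babus and Kondor (2018), in which existence is known for circulant networks and stars.
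Every tree has exactly one equilibrium.
In general, however, both answers are negative.
A network with two linked core dealers and $m$ common peripheral dealers has an equilibrium if and only if $m$ is below an explicit threshold, which is finite for every information structure.
On complete bipartite networks, the number of equilibria can be exponential in the number of dealers.
The latter result follows from a variational principle that holds on every network as values become common.
\end{abstract}

\newpage

\section{Introduction}

Consider dealers (such as bond or derivatives dealers) who trade an asset over the counter, each with a fixed set of counterparties.
Their values are correlated, and each has a private signal.
A bilateral price reveals something about the counterparty's belief, which in turn reflects the prices in her other transactions.
Thus, information travels through the whole network, and what a dealer learns from a price depends on what everyone else learns.
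It also determines the slope of her demand and hence the market power of her counterparties.
Can all these inferences and slopes be made consistent? If so, does the network determine them?

We study these questions in the model of \citet{bk2018}.
They reduce the trading game to two systems of equations, one for beliefs and one for trading intensities.
They prove that a linear equilibrium exists on circulant networks and on stars, and they rely on numerical computation for other networks.
To our knowledge, existence and uniqueness on a general network have remained open.
Both matter when the model is fitted to an observed network or used to evaluate a change in it.

Our first result is positive.
On every tree, there is exactly one linear equilibrium, whatever the parameters.
The same is true on every network when the correlation of values is sufficiently weak.

Our second result is that existence fails in general, and it fails on the simplest core--periphery networks.
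Let two core dealers be linked to each other and to each of $m$ peripheral dealers.
We show that a linear equilibrium exists if and only if $m<m^*$, where $m^*$ is the larger root of an explicit quadratic.
Therefore, for every information structure, some network has no linear equilibrium, symmetric or otherwise.
When values are nearly common, five dealers suffice.

The reason is double counting.
Every peripheral dealer learns from core dealer~2, so core dealer~1 hears the belief of dealer~2 repeated $m$ times.
When $m$ is large, she uses her direct link with dealer~2 to subtract the repetitions.
She then reads a higher price on that link as bad news, and so does dealer~2.
Adverse selection is what limits trade between two risk-neutral dealers, and here it is reversed.
Indeed, as the parameters approach the threshold, the profit on the core link diverges.

Our third result is that uniqueness fails as well.
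We show that, as values become common, equilibrium beliefs are described by the critical points of a single function of the weighted Laplacians of the network.
This function is not convex.
If $k$ unlinked hubs share sufficiently many peripheral dealers, then for every nonempty set of hubs there is an equilibrium in which the periphery learns mainly from those hubs.
This gives at least $2^k-1$ equilibria with $7k-6$ dealers.
In particular, dealers in identical positions can have very different influence on prices.

Section~\ref{model} describes the model and the two systems of equations.
Section~\ref{existence} deals with existence and Section~\ref{multiplicity} with multiplicity.
Section~\ref{applications} draws two implications for core--periphery markets, and Section~\ref{conclusion} discusses the scope of the results.
The appendices contain the proofs.

\subsection{Related literature}

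The closest work is \citet{bk2018}, together with its corrigendum \citep{bkw2020}.
The model and the separation of beliefs from trading intensities are theirs.
Lemma~\ref{reduction} below is their equivalence result in different coordinates.
We prove it because nonexistence and uniqueness require a version that covers every linear equilibrium, with no restriction on the signs of the inference coefficients.
Their proof of existence on circulant networks (Proposition~3 in their paper) shows that dealers put positive weights on their neighbors' beliefs, beginning with an expansion around independent values.
We use the same expansion for Proposition~\ref{weak}.
Our results extend existence from stars to all trees, add uniqueness, and show that neither property extends to all networks.

The model belongs to the literature on competition in demand schedules.
\citet{kyle1989}, \citet{vives2011}, and \citet{rw2012} study centralized markets, where a linear equilibrium can fail to exist because adverse selection is too strong.
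In our example it fails because the network reverses adverse selection, although all values are positively and equally correlated.
\citet{mr2017} prove existence for general decentralized markets in which traders do not learn about their values from prices.
\citet{dz2017} study nonlinear equilibria in bilateral trading.

A second related literature concerns Gaussian learning on networks.
With a fixed common value, repeated observation of neighbors' expectations aggregates all information \citep{mot2016}.
With a changing state, \citet{dgh2023} obtain a fixed-point problem for linear weights that resembles the one for beliefs below, and they leave its uniqueness open.

We borrow several ideas from other fields.
On trees, we decompose beliefs into messages, as in \citet{pearl1988}.
An inequality in the proof of Lemma~\ref{implementation} is close to the concavity of the Bethe entropy in \citet{vontobel2013}.
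The function in our variational principle is a negative Gaussian log-likelihood with a linear covariance structure \citep{anderson1973}, and such likelihoods are known to be nonconcave \citep{zur2017}.

\section{The model}\label{model}

There are $n\geq 2$ dealers on a connected undirected network.
Let $N_i$ be the set of neighbors of dealer $i$, and let $\bar N_i=N_i\cup\{i\}$.
Dealer $i$ is risk neutral, values the asset at $\theta_i=\theta+\eta_i$, and observes $s_i=\theta_i+\varepsilon_i$.
The variables $\theta$, $\eta_i$, and $\varepsilon_i$ are independent and normal with mean zero.
We choose units so that
\[
\var[\theta]=1/\tau,\quad \var[\eta_i]=a,\quad \var[\varepsilon_i]=1-a,
\]
where $\tau>0$ and $0<a<1$, and we write $\kappa\equiv a/(1-a)$.
The correlation of values is $1/(1+a\tau)$.
Since $\theta_i-as_i-(1-a)\theta$ is independent of $s=(s_1,\dots,s_n)$,
\begin{equation}
\E[\theta_i\mid \mathcal I]=as_i+(1-a)\E[\theta\mid\mathcal I]\label{split}
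\end{equation}
for every space $\mathcal I$ of linear combinations of signals that contains $s_i$.

Each link $ij$ has its own price $p_{ij}=p_{ji}$.
On each of her links, dealer $i$ submits a linear schedule that may depend on all the prices $p_i=(p_{ik})_{k\in N_i}$:
\[
q_{ij}=b_{ij}s_i+\sum_{k\in N_i}c_{ij,k}\,p_{ik}.
\]
Customers on the link demand $-\beta_{ij}p_{ij}$, where $\beta_{ij}=\beta_{ji}>0$, so the link clears if
\begin{equation}
q_{ij}+q_{ji}=\beta_{ij}p_{ij}.\label{clearing}
\end{equation}

Dealer $i$ trades on link $ij$ against a residual supply curve with slope
\[
t_{ij}\equiv\beta_{ij}-c_{ji,i},
\]
taking the prices on the other links as given.\footnote{Thus, price impact is evaluated link by link, as if each link were handled by a separate trading desk. This is the equilibrium that \citet{bk2018} construct; see also \citet{bkw2020}.}
She maximizes the conditional expectation of $q_{ij}(\theta_i-p_{ij})$.
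The second-order and first-order conditions are
\begin{equation}
t_{ij}>0,\qquad q_{ij}=t_{ij}(e_i-p_{ij}),\qquad\text{where } e_i\equiv\E[\theta_i\mid s_i,p_i].\label{FOC}
\end{equation}
We call $t_{ij}$ her trading intensity and $e_i$ her belief.

\begin{definition}
A profile of linear schedules is an equilibrium if \eqref{clearing} determines a unique price vector for every $s$, and \eqref{FOC} holds at these prices for all $i$ and $j\in N_i$.
\end{definition}

\subsection*{Beliefs}

Let $\mathcal M$ be the space of $n\times n$ matrices whose $(i,j)$ entry is zero unless $j\in\bar N_i$.

\begin{definition}
An invertible matrix $B\in\mathcal M$ is a belief system if $e=B^{-1}s$ satisfies $e_i=\E[\theta_i\mid (e_j)_{j\in\bar N_i}]$ for all $i$.
\end{definition}

If $B_{ii}\neq 0$, the $i$th row of $s=Be$ reads
\[
e_i=\frac{s_i}{B_{ii}}+\sum_{j\in N_i}w_{ij}e_j,\qquad w_{ij}\equiv-\frac{B_{ij}}{B_{ii}}.
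\]
Each dealer then estimates her value from her signal and her neighbors' estimates, which is the conditional guessing game of \citet{bk2018}.
We call $w_{ij}$ the weight that $i$ puts on $j$.

\subsection*{Trading intensities}

It is convenient to replace $(t_{ij},t_{ji})$ by $(x_{ij},x_{ji})$, where
\begin{equation}
x_{ij}=\frac{\beta_{ij}+t_{ij}-t_{ji}}{\beta_{ij}+t_{ij}+t_{ji}},\qquad
t_{ij}=\beta_{ij}\frac{1-x_{ji}}{x_{ij}+x_{ji}}.\label{xt}
\end{equation}
This is a bijection between pairs of positive intensities and the triangle
\begin{equation}
x_{ij}<1,\qquad x_{ji}<1,\qquad x_{ij}+x_{ji}>0.\label{triangle}
\end{equation}
Let $D_i\equiv 1-\sum_{j\in N_i}x_{ij}$.

\begin{lemma}\label{reduction}
Equilibria correspond one to one to triples $(B,x,y)$ such that $B$ is a belief system, $x$ satisfies \eqref{triangle} on every link, $y\in\mathbb R^n$, and
\begin{equation}
y_iB_{ii}=D_i,\qquad -y_iB_{ij}=\frac{x_{ij}(1-x_{ij})}{1-x_{ji}}\quad\text{for all $i$ and } j\in N_i.\label{match}
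\end{equation}
The equilibrium beliefs are $e=B^{-1}s$, and
\begin{gather}
p_{ij}=\frac{(1-x_{ji})e_i+(1-x_{ij})e_j}{2},\label{price}\\
e_i=y_is_i+\sum_{j\in N_i}z_{ij}p_{ij},\qquad z_{ij}=\frac{2x_{ij}}{1-x_{ji}}.\label{inference}
\end{gather}
\end{lemma}

We say that such an equilibrium implements $B$.
It is monotone if all $y_i$ and $z_{ij}$ are positive, so that a higher signal and a higher price are both good news.
Note that the conditions in Lemma~\ref{reduction} do not involve $\beta_{ij}$.
Thus, all our results hold for arbitrary customer demand slopes.

\section{Existence of equilibrium}\label{existence}

By Lemma~\ref{reduction}, we can first find the belief systems and then ask which of them can be implemented.
The next lemma addresses the second step.

\begin{lemma}\label{implementation}
Let $B$ be a belief system with a positive diagonal.
\begin{enumerate}[\em (i)]
\item Suppose that $0<w_{ij}<1$ for all $i$ and $j\in N_i$. Then, some equilibrium implements $B$. Every such equilibrium is monotone and satisfies $0<x_{ij}<w_{ij}$. If the network is a tree, there is exactly one.
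\item Suppose that $w_{ij}\leq 0$ and $w_{ji}\leq 0$ on some link, and that $i$ and $j$ put nonnegative weights on all their other neighbors. Then, no equilibrium implements $B$.
\end{enumerate}
\end{lemma}

\subsection{Networks with a unique equilibrium}\label{unique section}

On a tree, each link separates the dealers into two sides, and it carries one statistic of the signals on each side to the other.
The statistics that reach a dealer are conditionally independent, so nothing is counted twice.
Their precisions still solve a fixed-point problem.
When $i$ tells $j$ more about $\theta$, the part of $j$'s belief that is new to $i$ is tilted toward $j$'s own signal, so $j$ tells $i$ less.
We show that this feedback is always weaker than one for one, and that the resulting weights lie in $(0,1)$.

\begin{proposition}\label{tree}
If the network is a tree, then, for all $a$ and $\tau$, there is exactly one equilibrium, and it is monotone.
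\end{proposition}

On a network with cycles, double counting is of second order when values are nearly independent.

\begin{proposition}\label{weak}
Fix any network and any $a$. If $\tau$ is sufficiently large, there is exactly one equilibrium, and it is monotone.
\end{proposition}

\subsection{Networks with no equilibrium}\label{none section}

The two-core network has $n=m+2$ dealers, where $m\geq 1$.
Dealers 1 and 2 are linked to each other and to each of the $m$ peripheral dealers, and there are no other links.
Define
\[
\Delta(m)\equiv(h+2)^2-(m-1)\bigl(m+(1+\kappa)h\bigr),\qquad\text{where } h\equiv\kappa(\tau+m+2).
\]
This is a quadratic in $m$ with leading coefficient $-(1+\kappa)$.
Moreover, $\Delta(1)>0$, and $\Delta(2)=h(h-\kappa)+3h+2>0$.
Thus, its larger root $m^*=m^*(a,\tau)$ exceeds 2, and, for $m\geq1$, we have $\Delta(m)>0$ if and only if $m<m^*$.

\begin{proposition}\label{core}
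The two-core network has a unique belief system.
The weights $w_{12}=w_{21}$ are less than one and have the sign of $\Delta(m)$, and all other weights lie in $(0,1)$.
An equilibrium exists if and only if $m<m^*$.
\end{proposition}

Since $m^*$ is finite, no restriction on $(a,\tau)$ guarantees existence on all networks.
In particular, the bound on $\tau$ in Proposition~\ref{weak} cannot be made independent of the network.

The threshold can be small.
Suppose that the correlation of values is $1/2$ and that the signal noise has the same variance as the value, so that $a=1/3$ and $\tau=3$.
Then, $4\Delta(m)=96+10m-6m^2$, and an equilibrium exists if and only if $m\leq 4$.
For any fixed $\tau$, $m^*$ converges to $(1+\sqrt{17})/2<3$ as $a\to0$.
Hence, a market with five dealers has no equilibrium when values are nearly common.

\section{Multiplicity of equilibria}\label{multiplicity}

In this section, we fix $\tau$ and let $a\to 0$, so that values become common.
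Section~\ref{potential section} describes the limit on an arbitrary network, and Section~\ref{bipartite section} uses it to count equilibria.

\subsection{A variational principle}\label{potential section}

Assign a conductance $\ell_{ij}=\ell_{ji}\geq0$ to each link, in such a way that the links with positive conductance connect all dealers.
The associated Laplacian is
\[
L=\sum_{\text{links }ij}\ell_{ij}\,d_{ij}d_{ij}^\top,
\]
where $d_{ij}$ is the $i$th unit vector minus the $j$th.
We call $L$ positive if all conductances are positive.
Let $\lambda_1,\dots,\lambda_{n-1}$ be the nonzero eigenvalues of $L$, and define the potential
\[
\Phi(L)\equiv\sum_{r=1}^{n-1}\Bigl(\frac1{\lambda_r}+\log\lambda_r\Bigr).
\]
With $G$ the Moore--Penrose inverse of $L$, we have
\begin{equation}
\frac{\partial\Phi}{\partial\ell_{ij}}=d_{ij}^\top(G-G^2)d_{ij}.\label{gradient}
\end{equation}
We call $L$ critical if \eqref{gradient} vanishes on every link.\footnote{That is, on every link, the effective resistance \citep{kr1993} equals the squared biharmonic distance \citep{lrf2010}.}
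A critical $L$ is regular if it is invariant under some group of automorphisms of the network, possibly the trivial group, and the restriction of $\Phi$ to the invariant conductances has a nonsingular Hessian at $L$.

\begin{proposition}\label{potential}
Fix any network and any $\tau$.
\begin{enumerate}[\em (i)]
\item Let $L$ be positive, critical, and regular. Then, for all sufficiently small $a$, there is a monotone equilibrium, with belief system $B_a$, such that $aB_a\to L$ as $a\to0$.
\item Take any sequence of monotone equilibria along which $a\to0$. Then, along a subsequence, $aB$ converges to a critical Laplacian.
\end{enumerate}
\end{proposition}

Thus, in the limit, dealer $i$ puts the weight $\ell_{ij}/\sum_{k\in N_i}\ell_{ik}$ on neighbor $j$.
Although each link carries two inference problems, one number per link describes both.

\subsection{Networks with many equilibria}\label{bipartite section}

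Consider the complete bipartite network with $k$ hubs and $m$ peripheral dealers, so that $n=k+m$.
If every link of hub $i$ has conductance $\ell_i>0$, then, up to an additive constant,
\begin{equation}
\Phi=(m-1)\Bigl(\frac1\sigma+\log\sigma\Bigr)+\sum_{i=1}^k\Bigl(\frac c{\ell_i}+\log\ell_i\Bigr),
\quad \sigma\equiv\sum_{i=1}^k\ell_i,\quad c\equiv\frac{n-1}{nm}.\label{bipartite potential}
\end{equation}
When $m$ is large, the first term keeps $\sigma$ close to one.
The remaining terms are concave for $\ell_i>2c$, which allows unequal divisions of $\sigma$ among the hubs.

\begin{proposition}\label{many}
Let $k\geq2$ and $m\geq 6(k-1)$, and fix $\tau$.
For all sufficiently small $a$, the complete bipartite network has at least $2^k-1$ monotone equilibria, one for each nonempty set $J$ of hubs.
In the equilibrium for $J$, every peripheral dealer puts the same weight on all hubs in $J$, and a strictly smaller weight, less than $3/m$, on each of the other hubs.
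\end{proposition}

The intuition is as follows.
Suppose that the periphery learns mainly from hub~1.
Then, every peripheral belief overweights hub~1's signal, because that signal also measures her private value.
Hub~1 knows her signal and can remove this common error, while the other hubs cannot.
Their beliefs therefore inherit hub~1's error and add their own, which justifies the periphery's attention to hub~1.
The same reasoning applies to any hub.

\section{Applications}\label{applications}

Dealer networks typically have a densely connected core and a sparse periphery \citep{ls2019}.
We note two implications for such markets.

\subsection{Trading within the core}

On the two-core network, the weight $w_{12}$ falls to zero as the parameters approach the boundary $m=m^*(a,\tau)$.
The next corollary shows how the equilibrium disappears.

\begin{corollary}\label{profit}
In every equilibrium of the two-core network, $t_{12}$ and $t_{21}$ exceed $\underline t\equiv\beta_{12}(1-w_{12})/(2w_{12})$, and the joint expected profit of the core dealers on their link exceeds $a^2\underline t$.
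Both bounds diverge as $(a,\tau)$ approaches a point where $m^*(a,\tau)=m$.
\end{corollary}

Thus, trade between core dealers can be arbitrarily large relative to the customer demand on their link, even though their values remain substantially correlated.

\subsection{Adding a link}

If we link the two hubs of the complete bipartite network with $k=2$, we obtain the two-core network.

\begin{corollary}\label{link}
Let $m\geq6$, fix $\tau$, and let $a$ be sufficiently small.
A market with two hubs and $m$ common peripheral dealers has at least three equilibria if the hubs are not linked and none if they are.
\end{corollary}

Hence, a counterfactual that adds or removes a single link need not have a well-defined outcome.
Without the link, moreover, no measure based on the network alone can predict which hub is the influential one.

\section{Conclusion}\label{conclusion}

The linear equilibrium of the dealer network model exists and is unique on trees and under weak correlation.
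Neither property holds in general.
Linked dealers with many common neighbors can destroy existence, and unlinked dealers with many common neighbors can generate exponentially many equilibria.

Our results concern linear equilibria with price impact evaluated link by link.
They do not rule out nonlinear equilibria on the two-core network, and they do not cover the variant in which a dealer internalizes the effect of one trade on her other prices.
We also do not classify all networks at intermediate correlations.

Risk neutrality matters for nonexistence, because the equilibrium disappears through unbounded trading intensities.
A quadratic trading cost on each link would bound them.
Whether such a cost restores existence on every network is an open question.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\section{Proofs for Section \ref{model}}

\begin{proof}[Proof of Lemma \ref{reduction}]
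Take an equilibrium.
Prices and beliefs are linear in $s$.
Define $x$ by \eqref{xt}. Then, \eqref{clearing} and \eqref{FOC} give \eqref{price}.

We first show that each dealer $i$ has $b_{ij}\neq0$ for some $j$.
Otherwise, $s_i$ does not appear in the system \eqref{clearing}, so the prices, the quantities, and $e_i=p_{ij}+q_{ij}/t_{ij}$ are functions of the other signals.
Then, $\theta_i-e_i$ is independent of $\varepsilon_i$, and
\[
0=\E[(\theta_i-e_i)(s_i-e_i)]=\E[(\theta_i-e_i)^2].
\]
This is impossible because $e_i$ is also independent of $\eta_i$.

For such a $j$, \eqref{FOC} and \eqref{price} express $b_{ij}s_i$ as a linear combination of $(e_k)_{k\in\bar N_i}$.
Thus, $s=Be$ for some $B\in\mathcal M$.
Since the signals are linearly independent, so are the beliefs, and $B$ is unique and invertible.
The span of $(s_i,p_i)$ contains $e_i$ and hence, by \eqref{price}, every $e_j$ with $j\in N_i$.
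Therefore,
\begin{equation}
\spn(s_i,p_i)=\spn\bigl((e_j)_{j\in\bar N_i}\bigr),\label{spans}
\end{equation}
and $B$ is a belief system.

Counting dimensions in \eqref{spans}, we see that the variables $(s_i,p_i)$ are linearly independent.
Hence, $e_i=y_is_i+\sum_jz_{ij}p_{ij}$ for unique coefficients, and \eqref{FOC} determines the whole schedule:
\begin{equation}
q_{ij}=t_{ij}\Bigl(y_is_i+\sum_{k\in N_i}z_{ik}p_{ik}-p_{ij}\Bigr).\label{schedule}
\end{equation}
In particular, $t_{ji}=\beta_{ij}+t_{ij}(1-z_{ij})$, which by \eqref{xt} is equivalent to $z_{ij}=2x_{ij}/(1-x_{ji})$.
Substituting \eqref{price} into \eqref{inference} gives
\begin{equation}
y_is_i=D_ie_i-\sum_{j\in N_i}\frac{x_{ij}(1-x_{ij})}{1-x_{ji}}\,e_j,\label{row}
\end{equation}
and comparison with $s=Be$ yields \eqref{match}.

Conversely, take a triple $(B,x,y)$ as in the lemma.
Then, $y_i\neq0$, since $y_i=0$ would imply both $D_i=0$ and $x_{ij}=0$ for all $j\in N_i$.
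Define $t$ by \eqref{xt}, $z$ by \eqref{inference}, and the schedules by \eqref{schedule}.
The residual supply slopes are then the numbers $t_{ij}>0$.
Given a price vector, set $\hat e_i=y_is_i+\sum_jz_{ij}p_{ij}$.
The links clear if and only if \eqref{price} holds with $\hat e$ in place of $e$.
In that case, $\hat e$ satisfies \eqref{row}, so $\hat e=B^{-1}s$ by \eqref{match}.
In the other direction, the prices given by \eqref{price} with $e=B^{-1}s$ yield $\hat e=e$, so they are the unique clearing prices.
At these prices, \eqref{spans} holds, and thus $e_i=\E[\theta_i\mid s_i,p_i]$. This establishes \eqref{FOC}.
\end{proof}

\section{Proofs for Section \ref{existence}}

\begin{proof}[Proof of Lemma \ref{implementation}]
Eliminating $y_i=D_i/B_{ii}$ from \eqref{match}, we obtain
\begin{equation}
x_{ij}(1-x_{ij})=w_{ij}(1-x_{ji})D_i\quad\text{for all $i$ and }j\in N_i.\label{xsystem}
\end{equation}
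In any solution satisfying \eqref{triangle}, $D_i\neq0$, and $x_{ij}$ has the sign of $w_{ij}D_i$.

We begin with (ii).
If $D_i<0$, then $x_{ik}\leq0$ for $k\neq j$, so $D_i\geq1-x_{ij}>0$, a contradiction.
Thus, $D_i>0$ and $x_{ij}\leq0$.
Likewise, $x_{ji}\leq0$, which violates \eqref{triangle}.

We turn to (i).
If $D_i<0$, then every $x_{ij}$ is negative, and $D_i>1$, a contradiction.
Thus, $D_i$, $y_i$, and $x_{ij}$ are positive in every solution, which is therefore monotone.
Since $D_i\leq1-x_{ij}$, \eqref{xsystem} gives $x_{ij}\leq w_{ij}(1-x_{ji})<w_{ij}$.

For existence, let $\bar w<1$ be the largest weight, and let $X$ be the cube $0\leq x_{ij}\leq\bar w$.
Consider the map $x\mapsto\hat x$ given by
\[
\hat x_{ij}=\frac{r_{ij}}{1+\sum_{k\in N_i}r_{ik}},\qquad r_{ij}=w_{ij}\frac{1-x_{ji}}{1-x_{ij}}.
\]
On $X$, we have $0<r_{ij}\leq\bar w/(1-\bar w)$, so $0<\hat x_{ij}\leq\bar w$.
By Brouwer's theorem, there is a fixed point.
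It satisfies \eqref{triangle} and $x_{ij}=r_{ij}D_i$, which is \eqref{xsystem}.

For uniqueness on a tree, we need the following inequality.
If $x_1,\dots,x_d>0$ and $D\equiv1-\sum_jx_j>0$, then, for all $\xi\in\mathbb R^d$,
\begin{equation}
\sum_{j=1}^d\frac{1-D-2x_j}{x_j(1-x_j)}\,\xi_j^2+\frac1D\Bigl(\sum_{j=1}^d\xi_j\Bigr)^2\geq0.\label{node}
\end{equation}
This is clear if no coefficient is negative.
Otherwise, we may assume $x_1>r\equiv\sum_{j>1}x_j$.
For $j>1$, let $\mu_j=x_j(1-x_j)/(1-D-2x_j)>0$.
The function $u\mapsto(1-u)/(1-D-2u)$ is increasing on $[0,r]$, so
\[
D+\sum_{j>1}\mu_j\leq D+\frac{r(1-r)}{x_1-r}=\frac{x_1(1-x_1)}{x_1-r}.
\]
Applying the Cauchy--Schwarz inequality to $\xi_1=\sum_j\xi_j-\sum_{j>1}\xi_j$, we obtain
\[
\frac{x_1-r}{x_1(1-x_1)}\,\xi_1^2\leq\frac1D\Bigl(\sum_j\xi_j\Bigr)^2+\sum_{j>1}\frac{\xi_j^2}{\mu_j},
\]
which is \eqref{node}.

Now let the network be a tree.
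We show that the Jacobian of \eqref{xsystem} is nonsingular at every solution satisfying \eqref{triangle}.
By logarithmic differentiation, a vector $\xi$ in its kernel satisfies
\[
\frac{1-2x_{ij}}{x_{ij}(1-x_{ij})}\,\xi_{ij}+\frac{\xi_{ji}}{1-x_{ji}}+\frac1{D_i}\sum_{k\in N_i}\xi_{ik}=0.
\]
Because there are no cycles, we can choose $\pi_i>0$ with $\pi_i(1-x_{ij})=\pi_j(1-x_{ji})$ on every link.
Multiply the above equation by $\pi_i\xi_{ij}$, sum over $i$ and $j\in N_i$, and apply \eqref{node} to each dealer.
With $u_{ij}=\xi_{ij}/(1-x_{ij})$, the result is
\[
\sum_{\text{links }ij}\pi_i(1-x_{ij})\Bigl(\frac{D_i}{x_{ij}}u_{ij}^2+2u_{ij}u_{ji}+\frac{D_j}{x_{ji}}u_{ji}^2\Bigr)\leq0.
\]
By \eqref{xsystem}, $D_iD_j/(x_{ij}x_{ji})=1/(w_{ij}w_{ji})>1$.
Thus, each quadratic form in this sum is positive definite, and $\xi=0$.

Finally, replace $w$ by $\lambda w$ in \eqref{xsystem}, where $0<\lambda\leq1$.
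A solution in $X$ has $D_i>0$, because $D_i\leq0$ would force $x_{ij}=0$ for all $j\in N_i$.
By the first part of the proof of (i), the solutions in $X$ are therefore exactly those satisfying \eqref{triangle}, and they obey $0<x_{ij}<\lambda\bar w$.
They are interior to the compact set $X$ and nondegenerate, so their number is finite and locally constant in $\lambda$.
At $\lambda=0$ and $x=0$, the Jacobian is the identity, so the implicit function theorem shows that this number is one for small $\lambda$.
Hence, it is one for $\lambda=1$.
\end{proof}

In the next proofs, we use the standard formula for Gaussian updating.
For a nonzero statistic $\sum_kc_ks_k$, define its precision as $(\sum_kc_k)^2/\sum_kc_k^2$ and its normalization as the statistic multiplied by $\sum_kc_k/\sum_kc_k^2$.
For the normalization, both the sum of the coefficients and the sum of their squares equal the precision.
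Given statistics that involve disjoint sets of signals, the conditional expectation of $\theta$ is the sum of their normalizations divided by $\tau$ plus the sum of their precisions.

\begin{proof}[Proof of Proposition \ref{tree}]
By Lemmas \ref{reduction} and \ref{implementation}, it suffices to show that there is exactly one belief system, that its diagonal is positive, and that its weights lie in $(0,1)$.
Let $S_{ij}$ be the set of dealers on $i$'s side of link $ij$.

\emph{Step 1: necessary conditions.}
Take a belief system.
The signals of the dealers in $S_{ij}$ span a hyperplane in the span of the beliefs of the dealers in $S_{ij}\cup\{j\}$.
Thus, $\spn(e_i,e_j)$ contains a nonzero statistic of the signals in $S_{ij}$, and likewise one of the signals in $S_{ji}$.
These two statistics form a basis of $\spn(e_i,e_j)$.
Let $\zeta_{ij}$ and $\zeta_{ji}$ be their normalizations, and let $\tau_{ij},\tau_{ji}\geq0$ be their precisions.

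The signal $s_i$ and the statistics of the sets $S_{ji}$, $j\in N_i$, involve disjoint signals and lie in $\spn((e_j)_{j\in\bar N_i})$, so they form a basis of that space.
Define
\[
T_i=\tau+1+\sum_{k\in N_i}\tau_{ki},\qquad h_i=1+\kappa T_i,\qquad R_{ij}=\sum_{k\in N_i\setminus\{j\}}\tau_{ki}.
\]
Then, \eqref{split} gives
\begin{equation}
\frac{T_i}{1-a}\,e_i=h_is_i+\sum_{k\in N_i}\zeta_{ki}.\label{tree belief}
\end{equation}
The part of $e_i$ that involves the signals in $S_{ij}$ is nonzero and is a multiple of the statistic of $S_{ij}$.
Consequently,
\begin{gather}
\zeta_{ij}=\psi_{ij}\Bigl(h_is_i+\sum_{k\in N_i\setminus\{j\}}\zeta_{ki}\Bigr),\qquad\psi_{ij}\equiv\frac{h_i+R_{ij}}{h_i^2+R_{ij}}\in(0,1),\label{message}\\
\tau_{ij}=f(R_{ij},\tau_{ji}),\label{precision}
\end{gather}
where $f(R,u)\equiv(h+R)^2/(h^2+R)$ with $h=1+\kappa(\tau+1+R+u)$.
The precisions determine the statistics through \eqref{message}, by induction on $|S_{ij}|$, and hence determine the beliefs.

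\emph{Step 2: the system \eqref{precision} has exactly one nonnegative solution.}
By the Cauchy--Schwarz inequality, $0<f(R,u)\leq1+R$.
Thus, the right-hand side of \eqref{precision} maps the box $0\leq\tau_{ij}\leq|S_{ij}|$ into itself, and a solution exists by Brouwer's theorem.

With $\psi=(h+R)/(h^2+R)$, differentiation gives
\[
-f_u=2\psi(1-\psi)\frac{\kappa R}{h},\qquad f_R-f_u=\psi(2-\psi).
\]
Since $\kappa R<h$ and $0<\psi<1$, we have $0<f_R\leq f_R-f_u<1$ for all $R,u\geq0$.
Let $\delta_{ij}$ be the difference between two solutions, and let $\delta_i=\sum_{k\in N_i}\delta_{ki}$.
By the mean value theorem,
\begin{equation}
\delta_{ij}=\alpha_{ij}\delta_i-\gamma_{ij}\delta_{ji}\quad\text{for some } 0<\alpha_{ij}\leq\gamma_{ij}<1.\label{difference}
\end{equation}
We claim that $\delta_{ij}=-\chi_{ij}\delta_{ji}$ for some $\chi_{ij}\in[0,1)$, and we argue by induction on $|S_{ij}|$.
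For $k\in N_i\setminus\{j\}$, the induction hypothesis and \eqref{difference} give $\delta_{ki}=-\chi_{ki}(\alpha_{ik}\delta_i-\gamma_{ik}\delta_{ki})$, so
\[
\delta_{ki}=-\frac{\chi_{ki}\alpha_{ik}}{1-\chi_{ki}\gamma_{ik}}\,\delta_i.
\]
Summing over these $k$, we obtain $\delta_i=\delta_{ji}/(1+C)$ for some $C\geq0$, with $C=0$ if $i$ is a leaf.
By \eqref{difference}, the claim holds with $\chi_{ij}=\gamma_{ij}-\alpha_{ij}/(1+C)$.
Applying the claim to both directions of a link gives $\delta_{ij}=\chi_{ij}\chi_{ji}\delta_{ij}$, so $\delta_{ij}=0$.

\emph{Step 3: verification.}
Given the solution of \eqref{precision}, define $\zeta_{ij}$ by \eqref{message} and $e_i$ by \eqref{tree belief}.
By induction, $\zeta_{ij}$ is a normalized statistic of $S_{ij}$ with precision $\tau_{ij}$.
Let $E_i=T_ie_i/(1-a)$.
Then, $E_i=\zeta_{ij}/\psi_{ij}+\zeta_{ji}$ and $E_j=\zeta_{ji}/\psi_{ji}+\zeta_{ij}$.
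Solving for $\zeta_{ji}$ and substituting into \eqref{tree belief}, we obtain
\[
h_is_i=\Bigl(1+\sum_{j\in N_i}\frac{\psi_{ij}\psi_{ji}}{1-\psi_{ij}\psi_{ji}}\Bigr)E_i-\sum_{j\in N_i}\frac{\psi_{ji}}{1-\psi_{ij}\psi_{ji}}\,E_j.
\]
Thus, $s=Be$ for a matrix $B\in\mathcal M$ with a positive diagonal.
Moreover, $(e_j)_{j\in\bar N_i}$ and $(s_i,(\zeta_{ji})_{j\in N_i})$ have the same span, so $B$ is a belief system.
The last display also gives $0<w_{ij}\leq\psi_{ji}T_j/T_i$.
Since $\tau_{ji}=\psi_{ji}(h_j+R_{ji})$ and $\tau_{ij}\leq1+R_{ij}$,
\[
\psi_{ji}T_j=\psi_{ji}(\tau+\tau_{ij})+\psi_{ji}(1+R_{ji})<\tau+\tau_{ij}+\tau_{ji}\leq T_i.
\]
Hence, $w_{ij}<1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weak}]
Let $\epsilon=1/\tau$ and $V=B^{-1}$, and let $\one$ be the vector of ones.
An invertible $B\in\mathcal M$ is a belief system if and only if
\[
\cov[\theta_i-e_i,e_j]=\Bigl[\bigl(aI-V+\epsilon(I-V)\one\one^\top\bigr)V^\top\Bigr]_{ij}=0\quad\text{for all $i$ and }j\in\bar N_i.
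\]
By \eqref{split}, $\var[e_i-as_i]\leq\epsilon$.
The covariance matrix of $s$ dominates $I$, so all belief systems converge uniformly to $I/a$ as $\epsilon\to0$.
At $(B,\epsilon)=(I/a,0)$, the differential of the above expression is $a^3\,dB_{ij}+a(1-a)\,d\epsilon$.
By the implicit function theorem, there is exactly one belief system for small $\epsilon$, and $w_{ij}=\epsilon/\kappa+O(\epsilon^2)$.
By Lemma~\ref{implementation}, it is implemented, and every implementing equilibrium is monotone with $x=O(\epsilon)$.
The Jacobian of \eqref{xsystem} in $x$ is the identity at $(x,w)=(0,0)$, so this $x$ is unique.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
In any belief system, the beliefs span the same space as the signals, so the core dealers are fully informed.
By \eqref{split},
\[
e_i=\gamma\Bigl(hs_i+\sum_{j=1}^ns_j\Bigr)\quad\text{for } i=1,2,\qquad\text{where }\gamma\equiv\frac{1-a}{\tau+n}.
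\]
Let $g=1+h/2$, let $U$ be the sum of the peripheral signals, and define
\[
R\equiv\frac{e_1+e_2}{2\gamma}=g(s_1+s_2)+U.
\]
For a peripheral dealer $l$, the three-dimensional space $\spn(e_1,e_2,e_l)$ contains the linearly independent variables $s_l$, $R-s_l$, and $s_1-s_2$, so it is spanned by them.
The last of these is independent of $(\theta,s_l,R)$.
Define
\[
Q=2g^2+m-1,\quad\psi=\frac{2g+m-1}{Q}\in(0,1),\quad T=\tau+1+\psi(2g+m-1),
\]
and $H=\kappa T+1-\psi>0$.
Then, $\E[\theta\mid s_l,R]=(s_l+\psi(R-s_l))/T$, and \eqref{split} gives
\begin{equation}
e_l=\frac{1-a}{T}\,(Hs_l+\psi R).\label{periphery}
\end{equation}
Thus, there is at most one belief system.

Sum \eqref{periphery} over $l$ and solve for $U$.
Substituting the result and $s_2=s_1+(e_2-e_1)/(\gamma h)$ into the definition of $R$, we obtain
\begin{equation}
2g\gamma s_1=\Bigl(1+\frac1h+\frac{m\psi}{2H}\Bigr)e_1-\Bigl(\frac1h-\frac{m\psi}{2H}\Bigr)e_2-\frac{T}{(\tau+n)H}\sum_le_l,\label{core row}
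\end{equation}
and symmetrically for $s_2$.
By \eqref{periphery} and \eqref{core row}, the above beliefs satisfy $s=Be$ for a matrix $B\in\mathcal M$ with a positive diagonal.
By construction, $B$ is a belief system.

We now examine the weights.
Since $T>\psi(\tau+n)$, we have $0<w_{l1}=\psi(\tau+n)/(2T)<1/2$.
Since $H>\kappa T$, we have $T/((\tau+n)H)<1/h$, so $0<w_{1l}<1$.
By \eqref{core row}, $w_{12}<1$, and $w_{12}$ has the sign of $2H/h-m\psi$.
Using
\[
T=\tau+n-\frac{(m-1)h^2}{2Q},\qquad1-\psi=\frac{gh}{Q},
\]
we obtain
\[
Q\Bigl(\frac{2H}{h}-m\psi\Bigr)=2Q-(m-1)\kappa h+2g-m(2g+m-1)=\Delta(m).
\]
If $\Delta(m)>0$, an equilibrium exists by Lemma~\ref{implementation}(i).
If $\Delta(m)\leq0$, the only belief system cannot be implemented by Lemma~\ref{implementation}(ii), so there is no equilibrium by Lemma~\ref{reduction}.
\end{proof}

\section{Proofs for Section \ref{multiplicity}}

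We first rewrite the conditions for a belief system so that they remain meaningful at $a=0$.
Let $\bar s$ be the average signal, and let $\Pi=I-\one\one^\top/n$.
The vector $\Pi s$ has covariance matrix $\Pi$ and is independent of $\bar s$.
By \eqref{split},
\[
\E[\theta_i\mid s]=\nu\bar s+a(\Pi s)_i,\qquad\text{where }\nu\equiv a+\frac{(1-a)n}{\tau+n}.
\]
Let $\varsigma=\var[\nu\bar s]$.
Both $\nu$ and $\varsigma$ are smooth in $a$ and positive at $a=0$.
For $a>0$, any vector $e$ of linear functions of $s$ has a unique representation
\begin{equation}
e=(\one+a^2v)\nu\bar s+a\Omega s,\label{representation}
\end{equation}
where $v\in\mathbb R^n$ and $\Omega$ is an $n\times n$ matrix with $\Omega\one=0$.
The errors $r_i\equiv\E[\theta_i\mid s]-e_i$ are then
\begin{equation}
r=-a^2v\,\nu\bar s+a(\Pi-\Omega)s.\label{errors}
\end{equation}
Write $L=aB\in\mathcal M$, which need not be symmetric, and let $M=(\Pi-\Omega)\Omega^\top$.
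The conditions $s=Be$ and $\cov[r_i,e_j]=0$ for $j\in\bar N_i$ become
\begin{equation}
L\Omega=\Pi,\qquad L(\one+a^2v)=\frac a\nu\one,\qquad M_{ij}=\varsigma v_i(1+a^2v_j)\ \text{ for }j\in\bar N_i.\label{system}
\end{equation}
This is a smooth system with as many equations as unknowns $(L,\Omega,v)$.

Let $\mathcal E$ be the space of matrices in $\mathcal M$ whose row sums and column sums are zero.
It is closed under transposition.
We use the inner product $\langle X,Y\rangle=\tr(X^\top Y)$.
At $a=0$, the last condition in \eqref{system} says that $M_{ij}$ is constant in $j\in\bar N_i$, so $M$ is orthogonal to $\mathcal E$.
Since $X=\Pi X\Pi$ for $X\in\mathcal E$, it follows that
\begin{equation}
\Pi M\Pi=G^\top-GG^\top\ \text{ is orthogonal to }\mathcal E,\qquad\text{where }G\equiv\Pi\Omega.\label{orthogonal}
\end{equation}

\begin{proof}[Proof of Proposition \ref{potential}(i)]
We first extend $L$ to a solution of \eqref{system} at $a=0$.
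Let $G$ be its Moore--Penrose inverse, and let $\Omega=G+\one\omega^\top$ with $\omega^\top\one=0$.
The first two equations hold, and
\begin{equation}
M=G-G^2-\one(G\omega)^\top+u\one^\top,\qquad\text{where } u=\omega-G\omega-(\omega^\top\omega)\one.\label{M}
\end{equation}
Let $d$ be the vector of diagonal entries of $G-G^2$.
Since $L$ is critical, $(G-G^2)_{ij}=(d_i+d_j)/2$ for $j\in\bar N_i$.
Choose $\omega=Ld/2$, so that $G\omega=\Pi d/2$.
Then, $M_{ij}$ is constant in $j\in\bar N_i$, and the last equation holds with $v_i=M_{ii}/\varsigma$.

This solution is invariant under the group in the definition of regularity.
The system \eqref{system} is equivariant, and its three equations take values in the spaces of $\Omega$, $v$, and $L$, respectively.
Its restriction to invariant triples is therefore a square system.
We show that the Jacobian of the restriction is nonsingular at $a=0$.

Let $(\dot L,\dot\Omega,\dot v)$ be an invariant element of the kernel.
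The first two equations give $\dot L\one=0$ and $\dot LG+L\dot\Omega=0$.
Multiplying the latter on the left by $\one^\top$ gives $\one^\top\dot LG=0$, so $\dot L\in\mathcal E$.
Multiplying it on the left by $G$ gives $\dot G\equiv\Pi\dot\Omega=-G\dot LG$.
As in \eqref{orthogonal}, the third equation implies that
\[
\dot G^\top-(\dot GG+G\dot G^\top)\ \text{ is orthogonal to }\mathcal E.
\]
The matrix in parentheses is symmetric.
Taking the inner product with $K=(\dot L-\dot L^\top)/2\in\mathcal E$, we obtain
\[
0=\langle K,GKG\rangle=\|G^{1/2}KG^{1/2}\|^2,
\]
so $K=0$.
Thus, $\dot L$ is an invariant change in the conductances, and $\dot G-\dot GG-G\dot G$ is orthogonal to every $d_{ij}d_{ij}^\top$ with $j\in N_i$.
By \eqref{gradient}, $\dot L$ is in the kernel of the Hessian of $\Phi$, so $\dot L=0$ by regularity.
Hence, $\dot\Omega=\one\dot\omega^\top$ with $\dot\omega^\top\one=0$.
By \eqref{M} and the third equation, $G\dot\omega$ takes the same value at both ends of every link.
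Since the network is connected, $\dot\omega=0$, and then $\dot v=0$.

By the implicit function theorem, \eqref{system} has an invariant solution $(L_a,\Omega_a,v_a)$ for small $a>0$, which converges to the above one.
Then, $B_a=L_a/a$ is a belief system.
Because $L$ is positive, $L_a$ has a positive diagonal and negative entries on all links.
Its row sums are $a/\nu+O(a^2)>0$ by \eqref{system}.
Therefore, all weights lie in $(0,1)$, and Lemma~\ref{implementation}(i) applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{potential}(ii)]
In a monotone equilibrium, $B_{ij}<0$ for $j\in N_i$ by \eqref{match}.
For a random variable, $\|\cdot\|$ denotes its standard deviation.
Because $\tau$ is fixed, the law of $s$ does not depend on $a$.

\emph{Step 1: $\Omega$ and $v$ are bounded.}
On a link $ij$,
\begin{equation}
r_i-r_j=a(s_i-s_j)-(e_i-e_j)\ \text{ is uncorrelated with $e_i$ and $e_j$}.\label{link orthogonality}
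\end{equation}
Thus, $\|r_i-r_j\|\leq a\|s_i-s_j\|$, and $\|r_i-r_1\|=O(a)$ for all $i$ by connectedness.
Since $r_i$ is uncorrelated with $s_i$, we have $\cov[r_1,s_i]=O(a)$ for all $i$.
As $r_1$ is linear in $s$, it follows that $\|r_1\|=O(a)$, and hence $\|r_i\|=O(a)$ for all $i$.
By \eqref{errors}, $\Omega$ and $av$ are bounded.
The last equation of \eqref{system} with $j=i$ then shows that $v$ is bounded.
By \eqref{representation}, every entry of $V\equiv B^{-1}$ converges to $1/(\tau+n)$.

\emph{Step 2: on each link $ij$, the rows $\Omega_i$ and $\Omega_j$ stay apart.}
For small $a$, let $\varrho_k=V_{ik}/V_{jk}$.
For $k\notin\{i,j\}$, the identities $(VB)_{ik}=(VB)_{jk}=0$ give
\[
\sum_{l\in N_k}V_{jl}B_{lk}(\varrho_l-\varrho_k)=0.
\]
Thus, $\varrho_k$ is an average, with positive coefficients, of the values at the neighbors of $k$.
By the maximum principle, every $\varrho_k$ lies between $\varrho_i$ and $\varrho_j$.
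Write $e_i-\varrho_je_j=\sum_k\xi_ks_k$, so that $\xi_k=V_{jk}(\varrho_k-\varrho_j)$.
Then, $\xi_j=0$, and $|\xi_k|\leq2|\xi_i|$ for all $k$ when $a$ is small.
Also, $\xi_i\neq0$ because $e_i$ and $e_j$ are linearly independent.
By \eqref{link orthogonality},
\[
a|\xi_i|=\Bigl|\cov\Bigl[e_i-e_j,\sum_k\xi_ks_k\Bigr]\Bigr|\leq C\|e_i-e_j\|\,|\xi_i|
\]
for a constant $C$ independent of $a$.
Since $\|e_i-e_j\|=a|\Omega_i-\Omega_j|+O(a^2)$ by \eqref{representation}, $|\Omega_i-\Omega_j|$ is bounded away from zero.

\emph{Step 3: $L$ is bounded.}
Otherwise, pass to a subsequence along which $\|L\|\to\infty$, $\Omega$ converges, and $L/\|L\|\to X\neq0$.
We denote the limit of $\Omega$ by the same letter.
By \eqref{system} and $VL=aI$, we have $X\Omega=0$, $X\one=0$, and $\one^\top X=0$.
Hence,
\[
0=\tr(\Omega^\top X\Omega)=\frac12\sum_i\sum_{j\in N_i}(-X_{ij})|\Omega_i-\Omega_j|^2.
\]
Each $X_{ij}$ in this sum is nonpositive, so Step~2 implies $X=0$, a contradiction.

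\emph{Step 4: the limit is a critical Laplacian.}
Along a subsequence, $(L,\Omega,v)$ converges to a solution of \eqref{system} at $a=0$, which we denote by the same letters.
Since $L\one=0$ and $L\Omega=\Pi$, the range of $L$ is $\one^\perp$.
Thus, $L\in\mathcal E$, and $G=\Pi\Omega$ is the inverse of $L$ on $\one^\perp$.
Let $S$ and $K$ be the symmetric and antisymmetric parts of $L$.
We have $f^\top Sf=\frac12\sum_{i\neq j}(-L_{ij})(f_i-f_j)^2\geq0$, and equality implies $Lf=0$.
Thus, $S$ is positive definite on $\one^\perp$.
On that space, let $\tilde K=S^{-1/2}KS^{-1/2}$, whose eigenvalues are $\sqrt{-1}\,\mu_r$ with $\mu_r$ real.
By \eqref{orthogonal},
\[
0=\langle K,G^\top\rangle=\tr(GK)=\tr\bigl((I+\tilde K)^{-1}\tilde K\bigr)=\sum_r\frac{\mu_r^2}{1+\mu_r^2}.
\]
Hence, $K=0$, so $L$ is a Laplacian whose positive conductances connect all dealers.
It is critical by \eqref{orthogonal} and \eqref{gradient}.
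\end{proof}

\begin{proof}[Proof of Proposition \ref{many}]
We first verify \eqref{bipartite potential}.
The vectors that vanish on the hubs and sum to zero form an eigenspace of $L$ of dimension $m-1$ with eigenvalue $\sigma$.
Its orthogonal complement in $\one^\perp$ consists of vectors $f$ that are constant on the periphery.
Parametrize them by $\xi\in\mathbb R^k$, where $\xi_i$ is the value at hub $i$ minus the value on the periphery.
Then,
\[
f^\top Lf=\sum_{i=1}^km\ell_i\xi_i^2,\qquad f^\top f=\sum_{i=1}^k\xi_i^2-\frac1n\Bigl(\sum_{i=1}^k\xi_i\Bigr)^2.
\]
Thus, the reciprocals of the remaining $k$ eigenvalues sum to $\sum_i(1-1/n)/(m\ell_i)$, and the product of these eigenvalues is proportional to $\prod_i\ell_i$.
This gives \eqref{bipartite potential}.

By symmetry, $L$ is critical if the derivatives of \eqref{bipartite potential} vanish.
With $u_i=c/\ell_i$, this condition is
\begin{equation}
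u_i(1-u_i)=\Lambda(\sigma)\equiv c(m-1)\frac{1-\sigma}{\sigma^2}\quad\text{for every hub } i.\label{hub}
\end{equation}
Fix $J$ with $j\equiv|J|\geq1$.
For $u\in(0,1/2]$, set $u_i=u$ for $i\in J$ and $u_i=1-u$ otherwise.
Then, $\sigma=\sigma_++\sigma_-$, where
\[
\sigma_+=\frac{cj}{u},\qquad\sigma_-=\frac{c(k-j)}{1-u}<\frac{2(k-1)}{m}\leq\frac13,
\]
and \eqref{hub} reduces to $F(u)\equiv u(1-u)-\Lambda(\sigma)=0$.

If $\sigma\geq1$, then $F>0$.
If $\sigma\leq2/3$, then $F<1/4-3/8<0$, because $c(m-1)>1/2$.
We have $\sigma\to\infty$ as $u\to0$, and $\sigma=2ck<2/3$ at $u=1/2$.
Thus, $F$ has a root $u\in(0,1/2)$, at which $2/3<\sigma<1$.
At this root,
\[
F'(u)=1-2u-\frac{2-\sigma}{1-\sigma}\Bigl(1-u-\frac{\sigma_-}{\sigma}\Bigr)<1-2u-2\Bigl(\frac12-u\Bigr)=0.
\]

To check regularity, take the group of automorphisms that preserve the periphery and $J$.
The invariant conductances are described by the values $u_+$ on $J$ and $u_-$ off $J$, where the latter is absent if $j=k$.
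The right-hand side of \eqref{hub} is common to all hubs, so a vector in the kernel of the linearization of \eqref{hub} satisfies $(1-2u)\dot u_+=(2u-1)\dot u_-$ when $j<k$.
Hence, $\dot u_-=-\dot u_+$, and in either case $F'(u)\dot u_+=0$.
The kernel is therefore trivial, and $L$ is regular.

By Proposition~\ref{potential}(i) and its proof, each of the finitely many sets $J$ yields, for small $a$, a monotone equilibrium whose belief system is invariant under the above group.
The weight that a peripheral dealer puts on hub $i$ converges to $\ell_i/\sigma$.
This limit is $c/(u\sigma)$ for $i\in J$.
For $i\notin J$, it is $c/((1-u)\sigma)$, which is strictly smaller and less than $3/m$.
Thus, $J$ is the set of hubs that receive the largest weight, so the $2^k-1$ equilibria are distinct.
\end{proof}

\section{Proofs for Section \ref{applications}}

\begin{proof}[Proof of Corollary \ref{profit}]
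If an equilibrium exists, all weights lie in $(0,1)$ by Proposition~\ref{core}.
By Lemma~\ref{implementation}(i), $x_{12}$ and $x_{21}$ lie in $(0,w_{12})$, so \eqref{xt} gives $t_{12},t_{21}>\underline t$.
By \eqref{FOC} and $e_1-e_2=a(s_1-s_2)$, the joint expected profit on the link is
\[
t_{12}\E[(e_1-p_{12})^2]+t_{21}\E[(e_2-p_{12})^2]>\frac{\underline t}{2}\,\E[(e_1-e_2)^2]=a^2\underline t.
\]
By \eqref{core row}, $w_{12}$ is continuous in $(a,\tau)$, and it vanishes where $m^*(a,\tau)=m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{link}]
The first claim is Proposition~\ref{many} with $k=2$.
The second follows from Proposition~\ref{core}, because $\Delta(m)\to4-m(m-1)<0$ as $a\to0$.
\end{proof}

\end{document}
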